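\documentclass[a4paper,12pt,reqno,oneside]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Topological isotopy and $2$-adic colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Melikhov's theorem that $2$-component links in the $3$-space fall into
uncountably many $I$-equivalence classes, so that some of them are not (non-ambiently) isotopic
to PL links. The links are told apart by coloring their diagrams with $2$-adic integers.
\end{abstract}

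\maketitle

\section{Introduction}\label{intro}

By a {\it link} we understand a topological embedding $\Theta\to S^3$, where $\Theta$ is a finite
disjoint union of numbered oriented circles. An {\it isotopy} is a homotopy through links; it need
not be ambient. Links $L_0$ and $L_1$ are {\it $I$-equivalent} if some topological embedding
$\Theta\times I\to S^3\times I$ restricts to $L_i\colon\Theta\times\{i\}\to S^3\times\{i\}$ for
$i=0,1$. The track of an isotopy is such an embedding.

Rolfsen \cite{Ro} asked whether every knot is isotopic to a PL knot. The corresponding question
for links was answered by Melikhov \cite{M1}, who proved the following two theorems.

\begin{maintheorem}\label{th1}
Not every $2$-component link is isotopic to a PL link.
\end{maintheorem}

\begin{maintheorem}\label{th2}
The set of $I$-equivalence classes of $2$-component links is uncountable.
\end{maintheorem}

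As in \cite{M1}, the first theorem follows from the second: every PL link is isotopic to a polygonal
link with rational vertices, and these form a countable set. Both theorems carry over to $\R^3$,
since a link in $S^3=\R^3\cup\{\infty\}$ can be rotated off $\infty$, and an $I$-equivalence
in $\R^3$ is also one in $S^3$.

The proof in \cite{M1} extends Cochran's invariants $\beta_i$ \cite{Co} to wild links. This involves
non-compact substitutes for Seifert surfaces, their iterated intersections, framed bordisms of these,
and an auxiliary equivalence relation to carry the induction. The $\beta_i$ of the examples are then
found by drawing the intersection curves and recognizing the links that they form. Another route to
Theorem \ref{th1}, also due to Melikhov, extends finite type invariants to wild links by continuity
\cite{M2}, \cite{M3}. It produces invariants of isotopy, but in general not of $I$-equivalence.

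The proof given here uses no spanning surfaces and no PL approximations, and the diagrams of the
examples are never deformed. Let $\Z_2\subset\Q_2$ denote the $2$-adic integers and the $2$-adic
numbers. To each $2$-component link we assign a set of units of $\Z_2$, called its {\it roots}.
This set is invariant under $I$-equivalence by duality (Theorem \ref{invariance}), and it is read
off a diagram by solving linear equations (Lemma \ref{colorings}). Theorem \ref{th2} is then
immediate from

\begin{maintheorem}\label{th3}
For every $s\in 5+8\Z_2$ other than $-3$ there is a $2$-component link $L_s$ whose only root is $s$.
\end{maintheorem}

Theorem \ref{th3} is proved in \S\ref{realization}, where it comes down to a three-term recurrence.
In \S\ref{algebraicity}, which is not needed for the three theorems, we name a specific $s$ for which
$L_s$ is not $I$-equivalent to a PL link.

The invariant is made of classical material. For a PL link the roots are zeros of the Alexander
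polynomial $\Delta(s,3)$, and the relation of such zeros to affine representations goes back to
Burde \cite{Bu} and de Rham \cite{dR}. Theorem \ref{invariance} is a linear version of Stallings'
theorem \cite{St}; we prove it directly. For tame links, related ideas appear in the work on completed
Alexander modules \cite{Ma}, \cite{Tr}, \cite{HMM} and on concordance invariance of the nullity
\cite{NP}. Our links are in the tradition of the wild curves of Fox and Artin \cite{FA}, \cite{Fox},
and the idea of letting infinitely many adjustable twists converge to one wild point is taken from
\cite{M1}. What we add is the observation that a single $2$-adic root suffices, along with a family
of links for which it is easily computed. These links have linking number $-2$, whereas those of
\cite{M1} have linking number $0$. The results of \cite{M1} about the $\beta_i$ themselves are not
reproved here.

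\section{Invariants}\label{invariants}

Let $L=(K,J)$ be a link, possibly wild, with complement $X=S^3\setminus L$. Given a unit $s\ne1$ of
$\Z_2$, define a homomorphism
\[\chi\colon\pi_1(X)\to\Z_2^\times,\qquad \chi(g)=s^{\lk(g,K)}\,3^{\lk(g,J)}.\]
Let $M$ be the local system with fiber $\Z_2$ on which $g$ acts as multiplication by $\chi(g)$.
Thus $H^1(X;M)$ is the group of crossed homomorphisms $f\colon\pi_1(X)\to\Z_2$,
$f(gh)=f(g)+\chi(g)f(h)$, modulo those of the form $f(g)=(1-\chi(g))\xi$ with $\xi\in\Z_2$.
We call $s$ a {\it root} of $L$ if $H^1(X;M)$ has an element of infinite order.

\begin{theorem}\label{invariance}
$I$-equivalent links have the same roots.
\end{theorem}

\begin{proof}
Let $A\subset S^3\times I$ be the union of the two annuli of an $I$-equivalence. After adding collars
we may assume that $A$ is a product near $S^3\times\partial I$. The boundary of the $4$-manifold
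$W=(S^3\times I)\setminus A$ consists of the two link complements $X_0$ and $X_1$. By Lefschetz
duality,
\[H_*(W,X_0)\simeq H_c^{4-*}(W,X_1)\simeq
\check H^{4-*}\big(S^3\times I,\ A\cup(S^3\times\{1\})\big)=0,\]
because both spaces of the last pair deformation retract onto $S^3\times\{1\}$. In the same way
$H_*(W,X_1)=0$. Hence $H^*(W,X_i;\Z/2)=0$ for $i=0,1$.

A loop in $W$ has a linking number with each annulus, and for a loop in $X_i$ this is its linking
number with the corresponding knot. So the formula for $\chi$ defines a local system $M$ on $W$ which
restricts to the given ones on $X_0$ and $X_1$. Every unit of $\Z_2$ is $1$ modulo $2$, and therefore
$M/2M$ is the constant system $\Z/2$.

Let $c$ be a singular cocycle of $(W,X_i)$ with coefficients in $M$. It is a coboundary modulo $2$,
say $c=\delta e_0+2c_1$. Since $\Z_2$ is torsion-free, $c_1$ is again a cocycle, so
$c_1=\delta e_1+2c_2$, and so on. The series $e_0+2e_1+4e_2+\cdots$ converges on each simplex, and its
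coboundary is $c$. Thus $H^*(W,X_i;M)=0$, and $H^1(X_0;M)\simeq H^1(W;M)\simeq H^1(X_1;M)$.
\end{proof}

Now suppose that $L\cap\R^3$ is given by a locally finite oriented diagram in the plane. (The link may
pass through $\infty$, and then the diagram may be infinite.) Give each arc $x$ of the diagram the
{\it weight} $\tau_x=s$ if it belongs to $K$, and $\tau_x=3$ if it belongs to $J$.
An {\it $s$-coloring} assigns to each arc an element of $\Z_2$, denoted by the same letter as the arc,
so that at every crossing
\begin{equation}\label{rule}
z-x=\tau_x\,(y-x),
\end{equation}
where $x$ is the over-arc, $y$ is the under-arc on its left and $z$ is the under-arc on its right.
Constants are $s$-colorings, and so are linear combinations of $s$-colorings.

\begin{lemma}\label{colorings}
A unit $s\ne1$ is a root of $L$ if and only if the diagram has a non-constant $s$-coloring.
\end{lemma}

\begin{proof}
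The group $\pi_1(X)=\pi_1(\R^3\setminus L)$ has the Wirtinger presentation, with a meridian $g_x$ for
each arc and a relation $g_z=g_xg_yg_x^{-1}$ for each crossing. Indeed, the part of the complement
inside a large cube has the Wirtinger presentation of the finite tangle in that cube, and $\pi_1(X)$
is the direct limit of these groups.

A function $f\colon\pi_1(X)\to\Z_2$ is a crossed homomorphism precisely when
$g\cdot\xi=\chi(g)\xi+f(g)$ is an action on $\Q_2$, and the class of $f$ has finite order precisely
when this action has a fixed point. The meridian $g_x$ acts as a homothety with ratio $\tau_x\ne1$ and
center $f(g_x)/(1-\tau_x)$. As $\tau_y=\tau_z$, the Wirtinger relation says just that $g_x$ takes the
center of $g_y$ to the center of $g_z$, which is equation \eqref{rule} for the centers. There is
a fixed point if and only if all the centers coincide.

So a class of infinite order gives a non-constant solution of \eqref{rule} in $\Q_2$, and multiplying
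it by $2(1-s)$ puts it in $\Z_2$. Conversely, a non-constant $s$-coloring gives a crossed homomorphism
with $f(g_x)=(1-\tau_x)x$, whose action has no fixed point.
\end{proof}

\section{Realization}\label{realization}

A {\it lower $k$-box}, $k\ge1$, is a column of $k$ full twists of two strands. The {\it left strand}
runs from the bottom left corner up to the top left corner, and the {\it right strand} runs from the
top right corner down to the bottom right corner. Along each strand the $2k$ crossings are alternately
over and under, beginning with over (see Figure \ref{box}). An {\it upper $k$-box} is the same diagram
reflected in a horizontal line of the plane, overpasses remaining overpasses. In either case let $p$,
$p'$ be the colors with which the left strand enters and leaves the box, and let $q$, $q'$ be those
with which the right strand enters and leaves it.

\begin{figure}[h]
\begin{tikzpicture}[thick,>=stealth,scale=1.2,
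  over/.style={preaction={draw=white,line width=6pt}}]
\draw[->] (1.75,0.7) arc (0:90:0.7) -- (0,1.4);
\draw[->] (1.25,0.7) arc (180:270:0.7) -- (3,0);
\draw[over] (0,0) -- (1.05,0) arc (-90:0:0.7);
\draw[over] (3,1.4) -- (1.95,1.4) arc (90:180:0.7);
\node[left] at (0,0) {$p$};
\node[left] at (0,1.4) {$p'$};
\node[right] at (3,1.4) {$q$};
\node[right] at (3,0) {$q'$};
\end{tikzpicture}
\caption{A lower $1$-box.}\label{box}
\end{figure}

For a lower $1$-box whose left and right strands have weights $\tau$ and $\sigma$, rule \eqref{rule} at
the two crossings reads
\begin{equation}\label{clasp}
q'-p=\tau\,(q-p),\qquad p'-q=\sigma\,(p-q).
\end{equation}
The reflection exchanges left and right in \eqref{rule}, so for an upper $1$-box the weights in
\eqref{clasp} are inverted.

\begin{lemma}\label{twists}
Let both strands of a $k$-box have weight $3$. Put $\lambda=2/3$ for a lower box and $\lambda=-2$ for
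an upper box. Then $p,p',q,q'\in\Z_2$ extend to a coloring of the box if and only if
\[p'-p=q-q'=k\lambda\,(p'-q),\]
and the extension is unique.
\end{lemma}

\begin{proof}
For one twist we have \eqref{clasp} with $\sigma=\tau=3^{\pm1}$, and $\lambda=1-\tau^{-1}$. The second
equation says that $p'-p=\lambda(p'-q)$, and the sum of the two says that $p'-q=p-q'$. In other words,
a twist preserves the difference $d$ between the colors of the left and right strands, and adds
$\lambda d$ to both colors as we go from the end $(p,q')$ to the end $(p',q)$. Hence $k$ twists add
$k\lambda d$.
\end{proof}

Let $k_1,k_2,\dots$ be positive integers. Draw three horizontal rails in the plane: a full line at
height $-1$, and two rays at heights $0$ and $1$ which extend to the right from abscissa $-2$, where
their endpoints are joined by a segment. Direct the middle rail to the left and the other two to the
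right. For each integer $n\ge-1$ insert {\it box $n$} at abscissa $n$, as follows (see Figure
\ref{link}). Boxes $-1$ and $0$ are lower $1$-boxes. For $n\ge1$, box $n$ is an upper $k_n$-box if $n$
is odd and a lower $k_n$-box if $n$ is even. A lower box replaces short pieces of the bottom and middle
rails, and an upper box replaces short pieces of the top and middle rails.

\begin{figure}[h]
\begin{tikzpicture}[thick,>=stealth,x=1.65cm,y=1cm]
\draw (-2.6,-1) -- (4.7,-1);
\draw (4.7,0) -- (-2,0) -- (-2,1) -- (4.7,1);
\foreach \n/\lab in {-1/1,0/1,2/k_2,4/k_4}
  {\filldraw[fill=white] (\n-0.22,-1.2) rectangle (\n+0.22,0.2);
   \node at (\n,-0.5) {$\lab$};}
\foreach \n/\lab in {1/k_1,3/k_3}
  {\filldraw[fill=white] (\n-0.22,-0.2) rectangle (\n+0.22,1.2);
   \node at (\n,0.5) {$\lab$};}
\foreach \n/\lab in {-2/r,-0.5/v,1/b_1,3/b_3}
  {\draw[->] (\n-0.05,-1) -- (\n+0.05,-1); \node[below] at (\n,-1) {$\lab$};}
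\foreach \n/\lab in {-0.5/w,0.5/a_0,1.5/a_1,2.5/a_2,3.5/a_3}
  {\draw[->] (\n+0.05,0) -- (\n-0.05,0); \node[above] at (\n,0) {$\lab$};}
\foreach \n/\lab in {-0.5/b_0,2/b_2,4/b_4}
  {\draw[->] (\n-0.05,1) -- (\n+0.05,1); \node[above] at (\n,1) {$\lab$};}
\node at (5,0) {$\cdots$};
\end{tikzpicture}
\caption{The link $L(k_1,k_2,\dots)$. Each box is labeled by its number of full twists.}\label{link}
\end{figure}

The pieces $v$ and $w$ of the bottom and middle rails between boxes $-1$ and $0$ close up to an
unknot $K$. The remaining pieces are the ray $r$ entering box $-1$ and, for $n\ge0$, the piece $b_n$
leading from box $n-1$ to box $n+1$ and the piece $a_n$ leading back from box $n+1$ to box $n$.
They are traversed in the order $r,b_0,a_0,b_1,a_1,\dots$, so they form a line in $\R^3$ both of whose
ends tend to infinity. Together with $\infty$ this line is a knot $J\subset S^3$. Let
$L(k_1,k_2,\dots)=(K,J)$.

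Put $\lambda_n=-2$ for odd $n$ and $\lambda_n=2/3$ for even $n$. All that matters about $\lambda_n$
is that it is twice a unit of $\Z_2$.

\begin{lemma}\label{recurrence}
The $s$-colorings of $L(k_1,k_2,\dots)$ with $r=0$ correspond linearly and bijectively to the
solutions $w,u_0,u_1,u_2,\ldots\in\Z_2$ of
\begin{gather}
u_0=(1-s)w,\qquad u_1=(3+s)w,\label{initial}\\
u_n=k_n\lambda_n\,(u_{n-1}-u_{n+1})\qquad(n\ge1).\label{rec}
\end{gather}
\end{lemma}

\begin{proof}
Equations \eqref{clasp} for boxes $-1$ and $0$ are
\[v=3w,\qquad b_0-w=-sw,\qquad b_1-v=s(a_0-v),\qquad w-a_0=3(v-a_0).\]
They are equivalent to
\begin{equation}\label{start}
v=3w,\qquad b_0=(1-s)w,\qquad a_0=4w,\qquad b_1=(3+s)w.
\end{equation}
By Lemma \ref{twists}, the conditions imposed by box $n\ge1$ are
\begin{equation}\label{boxn}
a_{n-1}-b_{n-1}=a_n-b_{n+1}=k_n\lambda_n\,(a_{n-1}-a_n).
\end{equation}
Given a coloring, let $u_n=a_n-b_{n+1}$ for $n\ge0$. The first equality in \eqref{boxn} says that also
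$u_{n+1}=a_n-b_n$ for $n\ge0$. Hence $a_{n-1}-a_n=u_{n-1}-u_{n+1}$, and the second equality in
\eqref{boxn} becomes \eqref{rec}. Also \eqref{start} gives \eqref{initial}.

Conversely, given a solution, set $v=3w$, $b_0=(1-s)w$, and successively $a_n=b_n+u_{n+1}$ and
$b_{n+1}=a_n-u_n$. Then \eqref{start} and \eqref{boxn} hold, and the two constructions are mutually
inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We first choose the $k_n$ so that $s$ is a root. Let $w=1$, $u_0=1-s$ and $u_1=3+s$. By the hypothesis
on $s$, the case $n=1$ of the following condition holds:
\[u_n\text{ is a nonzero element of }2u_{n-1}\Z_2.\]
If it holds for some $n$, then $\kappa=u_n/(\lambda_nu_{n-1})$ is a nonzero element of $\Z_2$.
The function $k\mapsto u_{n-1}-u_n/(k\lambda_n)$ is continuous on $\Z_2\setminus\{0\}$ and vanishes
exactly at $\kappa$. The positive integers other than $\kappa$ are dense in $\Z_2$, so at one of them
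its value is a nonzero element of the open set $2u_n\Z_2$. Let $k_n$ be the least such integer, and
let $u_{n+1}$ be the value at $k_n$. Then \eqref{rec} holds for $n$, and the condition holds for $n+1$.

Let $L_s=L(k_1,k_2,\dots)$. By Lemma \ref{recurrence} its diagram has an $s$-coloring with $r=0$ and
$w=1$. So $s$ is a root of $L_s$ by Lemma \ref{colorings}.

To see that there are no other roots, note that {\it a solution of \eqref{rec} in $\Z_2$ with zero
initial term is zero}: as the $\lambda_n$ are even, if all of its terms are divisible by $2^j$, then
they are all divisible by $2^{j+1}$.

Let $\tilde s$ be any root of $L_s$. Subtracting a constant, we get a nonzero $\tilde s$-coloring with
$r=0$, and so a nonzero solution $\tilde w,\tilde u_0,\tilde u_1,\dots$ of \eqref{initial} and
\eqref{rec} with $\tilde s$ in place of $s$. Here $\tilde w\ne0$, since otherwise $\tilde u_0=0$ and
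the whole solution vanishes. The sequence $u_0\tilde u_n-\tilde u_0u_n$ satisfies \eqref{rec} and has
zero initial term, so
\[0=u_0\tilde u_1-\tilde u_0u_1=\big((1-s)(3+\tilde s)-(1-\tilde s)(3+s)\big)\tilde w
=4(\tilde s-s)\tilde w.\]
Thus $\tilde s=s$.
\end{proof}

By Theorem \ref{invariance}, no two of the uncountably many links $L_s$ are $I$-equivalent.
This proves Theorem \ref{th2}, and with it Theorem \ref{th1}.

\begin{remark}
Written as $u_{n-1}/u_n=(k_n\lambda_n)^{-1}+u_{n+1}/u_n$, equation \eqref{rec} expands $(1-s)/(3+s)$
in a continued fraction. So the construction is an infinite analogue of the computation of Conway's
tangle fractions by colorings (see \cite{KL}), and the choice of the $k_n$ is a variant of the known
$p$-adic continued fraction algorithms (see \cite{Sch}).
\end{remark}

\section{Algebraicity}\label{algebraicity}

\begin{lemma}\label{algebraic}
For a $2$-component PL link, either every unit $s\ne1$ is a root, or all roots are algebraic over $\Q$.
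\end{lemma}

\begin{proof}
For a finite diagram with $N$ arcs, equations \eqref{rule} form a linear system with coefficients in
$\Z[s]$, and the constants are solutions. By Lemma \ref{colorings}, $s$ is a root if and only if all
minors of size $N-1$ vanish at $s$. These minors are integer polynomials. Either they are all zero,
or some nonzero one vanishes at every root.
\end{proof}

\begin{example}\label{liouville}
The $2$-adic integer $\ell=5+\sum_{n\ge3}2^{n!}$ is transcendental, by Liouville's argument. Suppose
that $P(\ell)=0$ for a nonzero $P\in\Z[t]$ of degree $d$, and let $\ell_m$ be the partial sum over
$n\le m$. The integer $P(\ell_m)$ is divisible by $2^{(m+1)!}$ and has absolute value $O(2^{d\cdot m!})$.
So it vanishes for all large $m$, which is impossible since the $\ell_m$ are distinct.
\end{example}

Theorems \ref{th3} and \ref{invariance}, Lemma \ref{algebraic} and Example \ref{liouville} give
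an explicit form of Theorem \ref{th1}.

\begin{theorem}
No PL link is $I$-equivalent to $L_\ell$, whose twist numbers $k_1=1$, $k_2=10,\dots$ are produced from
$\ell$ by the algorithm in the proof of Theorem \ref{th3}.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Bu} G. Burde, {\it Darstellungen von Knotengruppen}, Math. Ann. {\bf 173} (1967), 24--33.

\bibitem{Co} T. D. Cochran, {\it Geometric invariants of link cobordism}, Comment. Math. Helv.
{\bf 60} (1985), 291--311.

\bibitem{Fox} R. H. Fox, {\it A remarkable simple closed curve}, Ann. of Math. {\bf 50} (1949),
264--265.

\bibitem{FA} R. H. Fox and E. Artin, {\it Some wild cells and spheres in three-dimensional space},
Ann. of Math. {\bf 49} (1948), 979--990.

\bibitem{HMM} J. Hillman, D. Matei and M. Morishita, {\it Pro-$p$ link groups and $p$-homology groups},
arXiv:math/0505433.

\bibitem{KL} L. H. Kauffman and S. Lambropoulou, {\it On the classification of rational tangles},
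arXiv:math/0311499.

\bibitem{Ma} W. S. Massey, {\it Completion of link modules}, Duke Math. J. {\bf 47} (1980), 399--420.

\bibitem{M1} S. A. Melikhov, {\it Topological isotopy and Cochran's derived invariants},
arXiv:2011.01409.

\bibitem{M2} S. A. Melikhov, {\it Topological isotopy and finite type invariants}, arXiv:2406.09331.

\bibitem{M3} S. A. Melikhov, {\it Is every knot isotopic to the unknot?}, arXiv:2406.09365.

\bibitem{NP} M. Nagel and M. Powell, {\it Concordance invariance of Levine--Tristram signatures of
links}, arXiv:1608.02037.

\bibitem{dR} G. de Rham, {\it Introduction aux polyn\^omes d'un n\oe ud}, Enseign. Math. {\bf 13}
(1967), 187--194.

\bibitem{Ro} D. Rolfsen, {\it Some counterexamples in link theory}, Canadian J. Math. {\bf 26} (1974),
978--984.

\bibitem{Sch} Th. Schneider, {\it \"Uber $p$-adische Kettenbr\"uche}, Symposia Mathematica, Vol. IV,
Academic Press, London, 1970, 181--189.

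\bibitem{St} J. Stallings, {\it Homology and central series of groups}, J. Algebra {\bf 2} (1965),
170--181.

\bibitem{Tr} L. Traldi, {\it Milnor's invariants and the completions of link modules}, Trans. Amer.
Math. Soc. {\bf 284} (1984), 401--424.

\end{thebibliography}
\end{document}
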